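\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{prop}{\bf Proposition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{dfn}{\bf Definition}
\newtheorem{cor}{\bf Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sec}[1]{\mathrm{Sec}(#1)}
\newcommand{\Cinf}{C^\infty(M)}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\rt}{\tilde{\rho}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pai}[2]{\langle #1,#2\rangle}

\title{A short proof of the extension theorem for Lie algebroid
structures on affine bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lie algebroid structures on an affine bundle are known to correspond to those
Lie algebroid structures on its bidual for which the bracket of two affine
sections lies in the model vector bundle. We give a short and complete proof of
this theorem. The Jacobi identity for the extended bracket is obtained without
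expanding a double bracket of general sections, from the observation that a
quasi-derivation of the bidual is determined by its values on the affine
sections.
\end{abstract}

\section{Introduction}

Lie algebroids on affine bundles were introduced by Sarlet, Mestdag and
Mart\'{\i}nez \cite{SMM} as a setting for time-dependent Lagrange equations.
The general notion, with no fibration of the base over $\R$, is due to
Mart\'{\i}nez, Mestdag and Sarlet \cite{MMS} and, independently, to Grabowska,
Grabowski and Urba\'nski \cite{GGU}, who speak of Lie affgebroids. Both papers
show that such a structure on an affine bundle $E$ extends to an ordinary Lie
algebroid structure on the bidual, or vector hull, $\Et$; see
\cite[Theorem~2]{MMS} and \cite[Theorem~11]{GGU}. This is the central result of
\cite{MMS}, where the exterior differential, the Poisson structure, the
prolongation and the Lagrangian formalism are all built upon it. For a recent
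development of its algebraic side, see \cite{ABR}.

The extended bracket is easy to write down, and the real task is its Jacobi
identity. In \cite{MMS} the Leibniz rule is checked and the rest is omitted as
a long verification. In \cite[Section~6]{GGU} a section of $E$ is chosen, and
the question is reduced to an earlier theorem of that paper about brackets on
$V\oplus\R$, where $V$ is the model bundle. The general method for a problem of
this kind is to prove first that the anchor preserves brackets, to conclude
that the Jacobiator is a tensor, and then to evaluate it on generators.

We shall see that in the affine situation the first two of these steps can be
dropped. By the Leibniz rule alone, the Jacobiator is a quasi-derivation in
each argument. On sections of $E$ it vanishes by one of the axioms. But a
quasi-derivation of $\Et$ which vanishes on the sections of $E$ is zero
(provided that $V\neq0$; the case $V=0$ is elementary), and so the Jacobiator
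is zero.

Most of the ingredients are borrowed. The formula for the bracket is that of
\cite{MMS}, and the Jacobi identity for three affine sections is in
\cite[Proposition~1]{SMM}. The facts about quasi-derivations are classical and
can be found in \cite{Gra}. Detecting a vector field by multiplying a section
by a function is a device which goes back to \cite{Herz,KSM}. That the
Jacobiator is a multiderivation is familiar from \cite{CM}, and propagating it
from generators, one argument at a time, is the customary treatment of Poisson
brackets (see \cite{LL} for a recent instance). Our contribution is to notice
that Proposition~\ref{rigid} below lets this propagation start from the
sections of $E$, with no prior knowledge of the anchor. No result from the
literature is needed in the proof.

The paper is arranged as follows. Section~2 recalls the bidual and Section~3
deals with quasi-derivations. The theorem is stated and proved in Section~4.
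The other two theorems of \cite{MMS} are recovered in Section~5, and the last
section compares the argument with the usual ones.

\section{The bidual of an affine bundle}

Let $E\rightarrow M$ be an affine bundle modelled on a vector bundle
$V\rightarrow M$. As usual, $M$ is Hausdorff and second countable, bundles have
constant finite rank, and bundle maps cover the identity. In particular $E$ has
global sections. Sections of $V$ and linear parts of affine maps are printed in
boldface.

Denote by $E^\dag_m$ the space of affine functions on $E_m$, and put
$\Et_m=(E^\dag_m)^*$. Evaluation gives maps $i\colon E\rightarrow\Et$ and
$\bs{i}\colon V\rightarrow\Et$, namely $i(a)(\varphi)=\varphi(a)$ and
$\bs{i}(\bs{v})(\varphi)=\bs{\varphi}(\bs{v})$, which satisfy
$i(a+\bs{v})=i(a)+\bs{i}(\bs{v})$. For a fixed $a\in E_m$, the map
$\varphi\mapsto(\varphi(a),\bs{\varphi})$ is an isomorphism
$E^\dag_m\rightarrow\R\oplus V_m^*$. Its dual is the isomorphism
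$$
\R\oplus V_m\rightarrow\Et_m,\qquad
(\lambda,\bs{v})\mapsto\lambda\,i(a)+\bs{i}(\bs{v}).
$$
Thus $i$ and $\bs{i}$ are injective, and we treat them as inclusions from now
on. If $e^0\in\Sec{E^\dag}$ is the constant function $1$, then $E$ and $V$ are
the subsets $e^0=1$ and $e^0=0$ of $\Et$.

After a choice of $\sigma\in\Sec{E}$, each section of $\Et$ is uniquely of the
form
\begin{equation}\label{split}
\zeta=f\sigma+\bs{\eta},\qquad f\in\Cinf,\quad\bs{\eta}\in\Sec{V}.
\end{equation}
Since $\zeta=(f-1)\sigma+(\sigma+\bs{\eta})$, the sections of $E$ generate the
$\Cinf$-module $\Sec{\Et}$. Also, an affine bundle map
$\rho\colon E\rightarrow TM$ has exactly one linear extension to $\Et$, which
is
\begin{equation}\label{anchor}
\rt(\zeta)=f\rho(\sigma)+\bs{\rho}(\bs{\eta}).
\end{equation}

\section{Quasi-derivations of the bidual}

\begin{dfn}
A quasi-derivation of a vector bundle $F\rightarrow M$, with symbol the vector
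field $X$ on $M$, is an $\R$-linear operator $\Delta$ on $\Sec{F}$ such that
$$
\Delta(f\zeta)=f\Delta\zeta+X(f)\zeta
\qquad\text{for all $f\in\Cinf$ and $\zeta\in\Sec{F}$.}
$$
\end{dfn}

The $\Cinf$-linear operators are the quasi-derivations with symbol zero. A
$\Cinf$-linear combination of quasi-derivations is a quasi-derivation, with the
same combination of the symbols as its symbol. The commutator of two
quasi-derivations is a quasi-derivation with symbol $[X_1,X_2]$, because the
middle term in
$$
\Delta_1\Delta_2(f\zeta)=f\Delta_1\Delta_2\zeta
+\bigl(X_1(f)\Delta_2\zeta+X_2(f)\Delta_1\zeta\bigr)+X_1(X_2(f))\zeta
$$
is symmetric in the two indices.

In general, a quasi-derivation may vanish on a set of generators without being
zero. The next statement says that this cannot happen for the generators
$\Sec{E}$.

\begin{prop}\label{rigid}
Assume that $V$ has positive rank. A quasi-derivation $\Delta$ of $\Et$ which
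vanishes on $\Sec{E}$ is zero.
\end{prop}
\begin{proof}
Every section of $V$ is a difference of two sections of $E$, so $\Delta$
vanishes on $\Sec{V}$. Its symbol $X$ therefore satisfies
$$
X(f)\bs{\eta}=\Delta(f\bs{\eta})-f\Delta\bs{\eta}=0
$$
for all $f\in\Cinf$ and $\bs{\eta}\in\Sec{V}$. At any given point some
$\bs{\eta}$ is non-zero, whence $X=0$. So $\Delta$ is $\Cinf$-linear, and it
vanishes on a set of generators.
\end{proof}

\section{Extension of a Lie algebroid structure to the bidual}

A Lie algebroid structure on the vector bundle $\Et$ is a real Lie bracket on
$\Sec{\Et}$, together with a linear bundle map $\rt\colon\Et\rightarrow TM$,
which obeys the Leibniz rule: $\ad_\zeta=[\zeta,\cdot\,]$ is a quasi-derivation
with symbol $\rt(\zeta)$. The affine notion of \cite{MMS}, written out in full,
is the following.

\begin{dfn}
A Lie algebroid structure on $E$ is given by a real Lie bracket on $\Sec{V}$,
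an $\R$-linear operator $D_\sigma$ on $\Sec{V}$ for each $\sigma\in\Sec{E}$,
and an affine bundle map $\rho\colon E\rightarrow TM$, subject to
\begin{align}
D_\sigma[\bs{\eta}_1,\bs{\eta}_2]
 &=[D_\sigma\bs{\eta}_1,\bs{\eta}_2]+[\bs{\eta}_1,D_\sigma\bs{\eta}_2],
 \tag{A1}\\
D_{\sigma+\bs{\eta}_1}\bs{\eta}_2
 &=D_\sigma\bs{\eta}_2+[\bs{\eta}_1,\bs{\eta}_2],\tag{A2}\\
D_\sigma(f\bs{\eta})&=fD_\sigma\bs{\eta}+\rho(\sigma)(f)\,\bs{\eta}.\tag{A3}
\end{align}
\end{dfn}

We can now state Theorem~2 of \cite{MMS}, with the uniqueness of the extension
made explicit.

\begin{thm}\label{main}
Every Lie algebroid structure on $\Et$ with
\begin{equation}\label{cond}
[\Sec{E},\Sec{E}]\subset\Sec{V}
\end{equation}
restricts to a Lie algebroid structure on $E$: the bracket on $\Sec{V}$ is the
restricted one, $D_\sigma\bs{\eta}=[\sigma,\bs{\eta}]$ and $\rho=\rt|_E$.

Conversely, every Lie algebroid structure on $E$ is the restriction of exactly
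one Lie algebroid structure on $\Et$ satisfying \eqref{cond}. For any
$\sigma\in\Sec{E}$, its anchor is \eqref{anchor}, and the bracket of
$\zeta_1=f_1\sigma+\bs{\eta}_1$ and $\zeta_2=f_2\sigma+\bs{\eta}_2$ is
\begin{equation}\label{bracket}
[\zeta_1,\zeta_2]=\bigl(\rt(\zeta_1)(f_2)-\rt(\zeta_2)(f_1)\bigr)\sigma
+[\bs{\eta}_1,\bs{\eta}_2]+f_1D_\sigma\bs{\eta}_2-f_2D_\sigma\bs{\eta}_1.
\end{equation}
\end{thm}

\begin{proof}
\emph{Restriction.} Taking differences in \eqref{cond}, we see that
$[\sigma,\bs{\eta}]$ and $[\bs{\eta}_1,\bs{\eta}_2]$ are sections of $V$. Then
(A1), (A2) and (A3) are special cases of the Jacobi identity, bilinearity and
the Leibniz rule on $\Et$, respectively.

\smallskip
\emph{Uniqueness.} The anchor of an extension is linear, so it is
\eqref{anchor}. Skew-symmetry and the Leibniz rule give
\begin{align*}
[f_1\sigma,f_2\sigma]
 &=\bigl(f_1\rho(\sigma)(f_2)-f_2\rho(\sigma)(f_1)\bigr)\sigma,\\
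[f\sigma,\bs{\eta}]&=fD_\sigma\bs{\eta}-\bs{\rho}(\bs{\eta})(f)\,\sigma,
\end{align*}
so its bracket is \eqref{bracket}, whichever $\sigma$ is used.

\smallskip
\emph{Existence.} Fix $\sigma$ and take \eqref{anchor} and \eqref{bracket} as
definitions. The bracket is $\R$-bilinear and skew-symmetric. For
$(f_1,f_2)=(0,0)$ it is the given bracket on $\Sec{V}$, for $(f_1,f_2)=(1,0)$
it is $D_{\sigma+\bs{\eta}_1}\bs{\eta}_2$ by (A2), and for $(f_1,f_2)=(1,1)$ it
lies in $\Sec{V}$. Hence it extends the given data and satisfies \eqref{cond}.

For the Leibniz rule, fix $\zeta_1$ and use (A2) to rewrite \eqref{bracket} as
$$
[\zeta_1,\zeta_2]=\rt(\zeta_1)(f_2)\,\sigma
+\bigl((f_1-1)D_\sigma+D_{\sigma+\bs{\eta}_1}\bigr)\bs{\eta}_2
-\bigl(\rt(\zeta_2)(f_1)\,\sigma+f_2D_\sigma\bs{\eta}_1\bigr).
$$
The first two terms are quasi-derivations of the two summands in
\eqref{split}. They have the same symbol, by (A3) and the equality
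$(f_1-1)\rho(\sigma)+\rho(\sigma+\bs{\eta}_1)=\rt(\zeta_1)$. The last term is
$\Cinf$-linear in $\zeta_2$. So $\ad_{\zeta_1}$ is a quasi-derivation with
symbol $\rt(\zeta_1)$.

There remains the vanishing of the Jacobiator
$$
J(\zeta_1,\zeta_2,\zeta_3)=[\zeta_1,[\zeta_2,\zeta_3]]
+[\zeta_2,[\zeta_3,\zeta_1]]+[\zeta_3,[\zeta_1,\zeta_2]],
$$
which is $\R$-trilinear and alternating. The operator
\begin{equation}\label{jac}
J(\zeta_1,\zeta_2,\cdot\,)=[\ad_{\zeta_1},\ad_{\zeta_2}]
-\ad_{[\zeta_1,\zeta_2]}
\end{equation}
is a quasi-derivation, so $J$, being alternating, is a quasi-derivation in each
of its arguments. For $\sigma_1,\sigma_2,\sigma_3\in\Sec{E}$ we have
$$
J(\sigma_1,\sigma_2,\sigma_3)
=J(\sigma_1,\sigma_2-\sigma_1,\sigma_3-\sigma_1)=0,
$$
where the second equality is (A1) for $D_{\sigma_1}$. If $V$ has positive rank,
Proposition~\ref{rigid}, applied to the third, the second and the first
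argument in turn, gives
$$
J(\sigma_1,\sigma_2,\zeta_3)=0,\qquad J(\sigma_1,\zeta_2,\zeta_3)=0,\qquad
J(\zeta_1,\zeta_2,\zeta_3)=0
$$
for all $\sigma_1,\sigma_2\in\Sec{E}$ and
$\zeta_1,\zeta_2,\zeta_3\in\Sec{\Et}$.

If $V=0$, put $X=\rho(\sigma)$. The bracket is then
$[f_1\sigma,f_2\sigma]=(f_1X(f_2)-f_2X(f_1))\sigma$, and the injective linear
map $f\sigma\mapsto f\,(X+\partial/\partial t)$ carries it to the commutator of
vector fields on $M\times\R$. Again $J=0$.
\end{proof}

Some authors include among the axioms of a Lie algebroid that the anchor
preserves brackets. This is automatic (cf.\ \cite{Herz,KSM,Gra}): the operator
\eqref{jac} is zero and $\Et$ has positive rank, so its symbol vanishes, that
is,
\begin{equation}\label{hom}
[\rt(\zeta_1),\rt(\zeta_2)]=\rt([\zeta_1,\zeta_2]).
\end{equation}

The Leibniz rule makes all the brackets local operations, so \eqref{bracket}
holds for a local section $\sigma$ as well. In a local frame
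$(e_0,\{\bs{e}_\alpha\})$ of $E$, with
$D_{e_0}\bs{e}_\beta=C^\gamma_{0\beta}\bs{e}_\gamma$ and
$[\bs{e}_\alpha,\bs{e}_\beta]=C^\gamma_{\alpha\beta}\bs{e}_\gamma$, the
structure functions of $\Et$ are therefore the same $C^\gamma_{0\beta}$ and
$C^\gamma_{\alpha\beta}$, completed by $C^0_{0\beta}=C^0_{\alpha\beta}=0$.

\section{Affine spaces and the exterior differential}

When $M$ is a point, $E$ is a finite-dimensional affine space $A$, the anchor
is zero, and Definition~2 describes a Lie algebra structure over $A$. We then
recover Theorem~1 of \cite{MMS}.

\begin{cor}
Lie algebra structures over $A$ correspond bijectively to the Lie brackets on
$\tilde{A}$ which make
$0\rightarrow V\rightarrow\tilde{A}\stackrel{e^0}{\rightarrow}\R\rightarrow0$
an exact sequence of Lie algebras, $\R$ being abelian.
\end{cor}
\begin{proof}
As $A$ spans $\tilde{A}$, condition \eqref{cond} means that
$[\tilde{A},\tilde{A}]\subset V=\ker e^0$. This in turn means that $e^0$ is a
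homomorphism.
\end{proof}

For a general base, \eqref{cond} can be expressed through the exterior
differential of $\Et$. This is Theorem~3 of \cite{MMS}, and for completeness we
recall the argument given there.

\begin{cor}
A Lie algebroid structure on $\Et$ restricts to one on $E$ precisely when
$de^0=0$.
\end{cor}
\begin{proof}
By the Leibniz rule, the expression
$$
de^0(\zeta_1,\zeta_2)=\rt(\zeta_1)\pai{e^0}{\zeta_2}
-\rt(\zeta_2)\pai{e^0}{\zeta_1}-\pai{e^0}{[\zeta_1,\zeta_2]}
$$
is $\Cinf$-bilinear. On the generators $\sigma_1,\sigma_2\in\Sec{E}$ it equals
$-\pai{e^0}{[\sigma_1,\sigma_2]}$, so it is zero exactly when \eqref{cond}
holds. That condition is sufficient for the restriction by Theorem~\ref{main}.
It is necessary because
$[\sigma_1,\sigma_2]=[\sigma_1,\sigma_2-\sigma_1]$.
\end{proof}

\section{Final comments}

It is worth recording which work has disappeared. A direct verification of the
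Jacobi identity for \eqref{bracket} splits into four cases, according to how
many arguments are of the form $f\sigma$. The two mixed cases require the
identities
$$
\bs{\rho}([\bs{\eta}_1,\bs{\eta}_2])
=[\bs{\rho}(\bs{\eta}_1),\bs{\rho}(\bs{\eta}_2)],\qquad
\bs{\rho}(D_\sigma\bs{\eta})=[\rho(\sigma),\bs{\rho}(\bs{\eta})],
$$
which must be derived from the axioms beforehand, as is done in \cite{SMM}. The
tensorial method needs the same identities. It must then extend them to
\eqref{hom} on all of $\Et$, by showing that the difference of the two sides is
a tensor, before $J$ can be evaluated on generators. In the proof above, all of
this is replaced by Proposition~\ref{rigid}, and \eqref{hom} comes out at the
end. The comparison is with these two methods: the proof of
\cite[Theorem~8]{GGU}, to which that paper reduces the existence of the
extension, was not available to us.

The shortcut does depend on the affine structure, and fails for an arbitrary
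set of generators. Take the trivial bundle of rank two over $\R^2$, with frame
$e_1,e_2$ and anchors $\partial/\partial x$ and $x\,\partial/\partial y$, and
extend $[e_1,e_2]=0$ by the Leibniz rule. Then $J$ vanishes on every triple
taken from $\{e_1,e_2\}$, and yet $J(e_1,e_2,ye_1)=e_1$. What sets $\Sec{E}$
apart is that the differences of its elements are closed under multiplication
by functions, so that they detect the symbol of a quasi-derivation.

\end{document}
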